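\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill$\square$\medskip}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}
\newcommand{\field}{{\bf k}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fol}{{\mathrm{fol}}}

\title{Face rings of singular cycles and homology growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that the integral foliated simplicial volume of a closed oriented
aspherical $n$-manifold is at least $\sum_k \binom{n}{k} b_k^{(2)}$. The known
bounds on the growth of Betti numbers and of torsion in finite covers are also
improved, by factors that are exponential in $n$ in the middle degrees.
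\end{abstract}

\section{Introduction}
In the 90's Gromov asked whether the simplicial volume of a closed aspherical
manifold controls its $L^2$-Betti numbers \cite{Gr93}. He also introduced an
integral variant, the integral foliated simplicial volume $\|M\|_\fol$, for which
such control follows from Poincar\'e duality \cite{Gr99}. Schmidt worked out this
argument and obtained $\sum_k b_k^{(2)}(M)\le 2^{n+1}\|M\|_\fol$ for every closed
oriented $n$-manifold \cite{Schmidt}. It was later sharpened to
$b_k^{(2)}(M)\le\|M\|_\fol$ for each $k$, see \cite{FLPS,Loeh}. For towers of
finite covers, Frigerio, L\"oh, Pagliantini and Sauer bounded the growth of each
Betti number by the stable integral simplicial volume, and the growth of
logarithmic torsion by $2^{n+1}\log(n+1)$ times that volume \cite{FLPS}. The latter
bound builds on work of Sauer \cite{Sauer}.

How much homology can one simplex of a fundamental cycle account for? The bounds
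above allow one class in every degree. For a triangulated manifold much more is
true. Novik and Swartz \cite{NS}, building on Schenzel \cite{Sch} and Gr\"abe
\cite{Grabe}, found binomially many copies of each cohomology group in the face
ring modulo generic linear forms. It follows from their work that a triangulation
has at least $\sum_k\binom nk b_k$ facets. Their proof needs the face ring to be
Buchsbaum. A singular fundamental cycle can have arbitrarily bad links, and for
such cycles the inequality is false, even on a surface. The aim of this note is to
show that the binomial coefficients nevertheless survive in all of the asymptotic
inequalities, provided that the manifold is aspherical. The proof rests on one
identity, valid for arbitrary singularities, which expresses the cup product
through elements of the face ring.

The new bound on $L^2$-Betti numbers is an equality for surfaces, and the
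inequality for finite complexes behind it is sharp in every dimension and degree.
We do not determine the best constants for aspherical manifolds of dimension
$n\ge4$, and we prove nothing about the real simplicial volume. The main theorems
and the necessary definitions are in Section \ref{prelim}. Section \ref{surfaces}
illustrates the method on surfaces, and Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}

Our references for $L^2$-invariants and simplicial volumes are \cite{Lueck,Loeh}.
Throughout, $M$ is a closed connected oriented aspherical manifold of dimension
$n\ge2$, with fundamental group $G$ and universal cover $\widetilde M$. In
particular, $G$ is infinite and torsion-free. We write $b_k^{(2)}(M)$ for the
$L^2$-Betti numbers of $\widetilde M$.

The {\it integral simplicial volume} $\|M\|_\Z$ is the least value of $\sum|a_j|$
over all integral singular fundamental cycles $\sum a_j\sigma_j$. Let $(X,\mu)$ be
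a standard probability space with a measure preserving action of $G$. An
{\it $X$-fundamental cycle} is a cycle
$$\sum_j f_j\otimes\sigma_j\in L^\infty(X,\Z)\otimes_{\Z G}C_n(\widetilde M)$$
that is homologous to an integral fundamental cycle, viewed as a cycle with
constant coefficient functions. The {\it integral foliated simplicial volume}
$\|M\|_\fol$ is the infimum of $\sum_j\int_X|f_j|\,d\mu$ over all $X$ and all such
cycles. Our first result is the following.

\begin{theorem}\label{main}
Every closed connected oriented aspherical $n$-manifold $M$ satisfies
$$\sum_{k=0}^n\binom nk\, b_k^{(2)}(M)\le\|M\|_\fol .$$
\end{theorem}

For example, suppose that $n$ is even and that a finite index subgroup of $G$ embeds
in a right-angled Artin group. Choi proved that in this case $b_k^{(2)}(M)=0$ for
$k\neq n/2$ \cite[Theorem 1.1]{Choi}. Hence
$$\|M\|_\fol\ge\binom n{n/2}|\chi(M)|,$$
where the earlier inequalities give only $\|M\|_\fol\ge|\chi(M)|$. For a product
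of two hyperbolic surfaces the right-hand side is $6\chi(M)$, which is exactly the
simplicial volume \cite{Bucher}. Asphericity cannot be dropped from Theorem
\ref{main}: an odd-dimensional sphere has a fundamental cycle with one simplex,
while the left-hand side equals $2$.

A {\it residual chain} is a sequence $G_*=(G_1\supset G_2\supset\cdots)$ of normal
subgroups of finite index with trivial intersection. Put
$M_i=G_i\backslash\widetilde M$. Lifting cycles shows that $\|M_i\|_\Z/[G:G_i]$ is
nonincreasing. Its limit, denoted $\|M\|_\Z^{G_*}$, is the {\it stable integral
simplicial volume} along the chain.

\begin{theorem}\label{growth}
Let $M$ be as in Theorem \ref{main} and let $G_*$ be a residual chain. For every
field $\field$,
$$\limsup_{i\to\infty}\ \sum_{k=0}^n\binom nk\frac{b_k(M_i;\field)}{[G:G_i]}
\le\|M\|_\Z^{G_*},$$
and for every $0\le k\le n-1$,
$$\limsup_{i\to\infty}\frac{\log|\tors H_k(M_i;\Z)|}{[G:G_i]}
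\le\frac{(k+1)(n+2)\log(n+1)}{2\binom n{k+1}}\,\|M\|_\Z^{G_*}.$$
\end{theorem}

Thus in the middle degrees the constant for torsion decays exponentially with $n$,
whereas the one in \cite{FLPS} grows exponentially.

The proofs use a construction which we now describe. A {\it simplicial cell
complex} is a regular CW complex in which every closed cell, together with its
faces, is isomorphic to a simplex. Different cells may have the same vertices. A
{\it coloring} is a map $c$ from the vertices to $[m]=\{1,\dots,m\}$ that is
injective on each cell. We regard chains and cochains as alternating functions of
the ordered vertices of a cell, equal to zero when a vertex is repeated. Cup products
are computed by the Alexander--Whitney formula, with vertices ordered by color.

For each color $a$ let $p_a=(p_{a,1},\dots,p_{a,n})$ be a vector of indeterminates.
For an $n$-element set $C\subseteq[m]$ let $\delta_C$ be the determinant of the
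vectors $p_a$, $a\in C$, and let $Q=\prod_C\delta_C$. Given an $n$-cell
$\sigma=(v_0,\dots,v_n)$, write $q_j=p_{c(v_j)}$ and set
$$\xi_j=(-1)^j\det(q_0,\dots,\widehat{q_j},\dots,q_n),\quad y_j=\xi_jq_j,\quad
D_\sigma=\sum_{j=0}^n\xi_j,\quad \Pi_\sigma=\prod_{j=0}^n\xi_j.$$
Then $y_0+\dots+y_n=0$ by Cramer's rule, and $\Pi_\sigma=\det(y_1,\dots,y_n)$. For
$J=\{j_1<\dots<j_k\}$ write $v_J=(v_{j_1},\dots,v_{j_k})$ and
$y_J=y_{j_1}\wedge\dots\wedge y_{j_k}$. For a $k$-cocycle $u$ define
\begin{equation}\label{S}
S_\sigma(u)=\sum_{|J|=k}u(v_r,v_J)\,y_J .
\end{equation}
This does not depend on the {\it base vertex} $v_r$. Indeed, for $k>0$ the cocycle
condition shows that replacing $v_r$ by $v_s$ changes the sum by
$$\pm(y_0+\dots+y_n)\wedge\sum_{|I|=k-1}u(v_r,v_s,v_I)\,y_I=0,$$
and a $0$-cocycle is constant on $\sigma$. An odd permutation of the vertices of
$\sigma$ multiplies $D_\sigma$, $\Pi_\sigma$ and $S_\sigma(u)$ by $-1$,
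$(-1)^{n+1}$ and $(-1)^k$ respectively.

These formulas come from the face ring. Consider the linear forms $\sum_vx_v$ and
$\sum_vp_{c(v),s}x_v$, $s\in[n]$. In the coordinate space of $\sigma$ they take the
values $(1,0,\dots,0)$ at exactly one point, namely $(\xi_j/D_\sigma)_j$. The
coordinates of $D_\sigma^{-k}S_\sigma(u)$ are the values at this point of elements
of the form $\sum_\tau u(\tau)\lambda_\tau x_\tau$, where $\lambda_\tau$ is a minor
of the coefficient matrix of the linear forms. On a manifold such elements
represent the socle classes of \cite{NS}. Only the explicit formula (\ref{S}) will
be needed.

\section{Surfaces}\label{surfaces}

We first look at the case $n=2$, where everything can be computed directly. Let $Y$
be a finite colored simplicial cell complex, and let $z$ be a rational $2$-cycle
supported on $N$ triangles. For $1$-cocycles $u,w$ and a triangle $\sigma$, write
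$u_{ij}=u(v_i,v_j)$, so that $S_\sigma(u)=u_{01}y_1+u_{02}y_2$. Consider the tensor
$$\Sigma=\sum_\sigma\frac{z(\sigma)}{\Pi_\sigma}\,S_\sigma(u)\otimes S_\sigma(w).$$
Since $y_0+y_1+y_2=0$, in the symmetric algebra we have
$$\frac{S_\sigma(u)\,S_\sigma(w)}{\Pi_\sigma}
=-\sum_{ij\in\{01,\,12,\,20\}}u_{ij}w_{ij}\,\frac{q_i\,q_j}{\det(q_i,q_j)}.$$
The right-hand side is a coboundary, so the symmetric part of $\Sigma$ vanishes. In
the exterior algebra,
$$\frac{S_\sigma(u)\wedge S_\sigma(w)}{\Pi_\sigma}
=(u_{01}w_{12}-w_{01}u_{12})\,e_1\wedge e_2.$$
Therefore $\Sigma=\langle u\cup w,z\rangle\,(e_1\otimes e_2-e_2\otimes e_1)$. In
other words, the tensor product of the cup product pairing with a nondegenerate
form of rank two is a sum of $N$ forms of rank one. If $z$ maps to the fundamental
class of a surface, then $N\ge2b_1$.

A surface of genus $g\ge2$ has a fundamental cycle with only $4g-2<2b_1$ triangles.
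Its edges are loops, so it cannot be colored. However, a null-homotopic loop can be
collapsed, and an essential loop opens up in a suitable finite cover. In a cover of
degree $d$ the inequality becomes $dN\ge2(2+d(2g-2))$. Hence
$N\ge4g-4=2b_1^{(2)}$. This is the value of both $\|M\|_\fol$ and
$\|M\|_\Z^{G_*}$, see \cite{Loeh}, so Theorem \ref{main} and the first part of
Theorem \ref{growth} are sharp for $n=2$.

\section{Proof}\label{proofs}

We turn to arbitrary $n$. Let $Y$ be a colored simplicial cell complex, let $z$ be
an $n$-cycle, and let $u,w$ be cocycles, all with coefficients in a ring $A$. We
work in one of two settings.
\begin{itemize}
\item[(F)] $Y$ is finite, and $A$ is a field or $\Z/q\Z$.
\item[(L)] Each vertex of $Y$ lies in a bounded number of cells, $A=\C$, the cycle
$z$ is bounded but may have infinite support, and all cocycles are square-summable.
\end{itemize}
In setting (L) the sums below converge absolutely by the Cauchy--Schwarz
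inequality. Let
$$\Omega_k=\sum_{|I|=k}\epsilon(I)\,e_I\otimes e_{[n]\setminus I},\qquad
\mbox{where}\quad e_I\wedge e_{[n]\setminus I}=\epsilon(I)\,e_{[n]}.$$
The key to both theorems is the following identity. Its summands do not depend on
the order of the vertices of $\sigma$.

\begin{lemma}\label{identity}
In either setting, let $u$ and $w$ have degrees $k$ and $l$ with $k+l\le n$. Then,
over $A[p][Q^{-1}]$,
$$\sum_\sigma z(\sigma)\,\frac{D_\sigma^{\,n-k-l}}{\Pi_\sigma}\,
S_\sigma(u)\otimes S_\sigma(w)=
\begin{cases}0,& k+l<n,\\ \langle u\cup w,z\rangle\,\Omega_k,& k+l=n.\end{cases}$$
\end{lemma}

We postpone the proof until the end of the section and first draw the consequences.
In setting (F) with $A$ a field, put $K=A(p)$. In setting (L) put $K=\C$, and give
the indeterminates complex values for which $Q$ and all $D_\sigma$ are nonzero.
This is possible because there are finitely many colors. Write $\Lambda^k$ for the
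$k$-th exterior power of the dual of $K^n$.

\begin{lemma}\label{injective}
For $0\le k\le n$ let $\HH^k$ be a vector space of $k$-cocycles. Assume that for
each nonzero $u\in\HH^k$ there is a cocycle $w$ with $\langle u\cup w,z\rangle\ne0$.
Then the map
$$\Phi:\bigoplus_{k=0}^n\HH^k\otimes_A\Lambda^k\longrightarrow
K^{\,\operatorname{supp}z},\qquad
\Phi(u\otimes\alpha)(\sigma)=D_\sigma^{-k}\,\alpha(S_\sigma(u)),$$
is injective.
\end{lemma}

\proof Suppose that $\Phi(f)=0$ and $f\neq0$. Let $k$ be the largest degree in which
$f$ has a nonzero component, and write this component as $\sum_Iu_I\otimes e_I^*$
with $u_I\in\HH^k\otimes_AK$. For an $(n-k)$-cocycle $w$ and a $k$-set $I$, Lemma
\ref{identity} gives
$$0=\sum_\sigma z(\sigma)\,\frac{D_\sigma^{\,k}}{\Pi_\sigma}\,\Phi(f)(\sigma)\,
e^*_{[n]\setminus I}(S_\sigma(w))=\epsilon(I)\,\langle u_I\cup w,z\rangle,$$
since the components of $f$ of lower degree contribute zero. The hypothesis is
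preserved by extension of scalars. Hence every $u_I$ vanishes, a contradiction.
\endproof

This already yields the finite version of our results, with no assumption on links.

\begin{proposition}\label{finite}
Let $Y$ be a finite simplicial cell complex and $z$ an integral $n$-cycle supported
on $N$ cells. Suppose that $\varphi:Y\to W$ is a map to a closed connected oriented
$n$-manifold with $\varphi_*[z]=[W]$. Then for every field $\field$ and every
$0\le k\le n-1$,
\begin{itemize}
\item[\rm(a)] $\displaystyle\sum_{j=0}^n\binom nj\,b_j(W;\field)\le N$;
\item[\rm(b)] $\displaystyle\binom n{k+1}\log|\tors H_k(W;\Z)|
\le\tfrac12(k+1)(n+2)\log(n+1)\,N$.
\end{itemize}
\end{proposition}

\proof Give each vertex its own color. For (a), let $\HH^j$ be spanned by cocycles
representing the pullback of a basis of $H^j(W;\field)$. Poincar\'e duality provides
the hypothesis of Lemma \ref{injective}, and (a) follows by comparing dimensions.

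For (b), put $j=k+1$, $T=\tors H^j(W;\Z)\cong\tors H_k(W;\Z)$ and $q=|T|$. We may
assume that $q>1$. Let $R$ be the localization of $\Z[p]$ at the set of primitive
polynomials. Every nonzero element of $R$ is an integer times a unit, so $R$ is a
principal ideal domain. It is flat over $\Z$, and $Q$ is a unit in it.

Let $B$ be the group of integral $j$-coboundaries of $Y$, and let $Z\supseteq B$ be
the group of cocycles whose classes lie in $\varphi^*T$. As $\varphi^*$ is injective,
$Z/B\cong T$. Put $\Lambda=\bigwedge^j(R^n)^*$. Fix an order of the vertices of each
cell and define
$$\Psi:Z\otimes\Lambda\to R^N,\qquad
\Psi(u\otimes\alpha)(\sigma)=\alpha(S_\sigma(u)).$$

We claim that $\ker\Psi\subseteq B\otimes\Lambda$. Let $\sum_Iu_I\otimes e_I^*$ be in
the kernel, with $u_I\in Z\otimes R$. Lemma \ref{identity} for $A=\Z/q\Z$ shows that
$\langle u_I\cup w,z\rangle=0$ in $R/qR$ for every $(n-j)$-cocycle $w$ modulo $q$.
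Since $qT=0$, the group $T$ injects into $H^j(W;\Z/q\Z)$. By Poincar\'e duality,
pairing with finitely many such $w$ therefore embeds $T$ in a power of $\Z/q\Z$.
This map remains injective after tensoring with $R$. Hence $u_I\in B\otimes R$, as
claimed.

It follows that $R^N/\Psi(B\otimes\Lambda)$ contains $(T\otimes R)^{\binom nj}$.
This quotient is the cokernel of a matrix $L$ with $N$ rows. The columns of $L$ are
the vectors $\Psi(\delta\tau^*\otimes e_I^*)$, where $\tau^*$ is the cochain dual to
a $(j-1)$-cell $\tau$. Let $r$ be the rank of $L$, and choose a nonzero $r\times r$
minor $F\in\Z[p]$. By the Smith normal form, $q^{\binom nj}$ divides $F$ in $R$. By
Gauss's lemma it divides every coefficient of $F$. So $q^{\binom nj}$ is at most the
maximum of $|F|$ on the torus where all $|p_{a,s}|=1$.

It remains to estimate the rows of $L$ on this torus. If $\tau$ is not a face of
$\sigma$, then $S_\sigma(\delta\tau^*)=0$. If $\tau=v_J$ is a face of $\sigma$, then
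a base vertex outside $\tau$ in (\ref{S}) gives $S_\sigma(\delta\tau^*)=\pm y_J$.
Hadamard's inequality gives $|\xi_i|^2\le n^n$, so $|y_i|^2\le n^{n+1}$. Each row
thus has squared length at most
$$\binom{n+1}j\,n^{j(n+1)}\le(n+1)^{j(n+2)}.$$
Applying Hadamard's inequality once more, with $r\le N$, we obtain
$|F|\le(n+1)^{j(n+2)N/2}$.
\endproof

Part (a) is sharp: for $0<k<n$, the manifold $S^k\times S^{n-k}$ has a simplicial
cell decomposition with $2+2\binom nk$ facets \cite{Murai}.

Asphericity enters as follows. Let $E$ be the simplicial complex of all finite
subsets of $G$. It is contractible. Since $G$ is torsion-free, $G$ permutes the
nonempty simplices freely, so the oriented chain complex $C_*(E)$ is a free
resolution of $\Z$. Choose a $G$-equivariant map of sets $\widetilde M\to G$. Sending
a singular simplex to the oriented simplex spanned by the images of its vertices,
or to zero if two of the images coincide, defines a chain map
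$$\nu:C_*(\widetilde M)\to C_*(E).$$
Both sides are free resolutions of $\Z$, so $\nu$ is an equivariant chain homotopy
equivalence. It does not increase the number of simplices or the $\ell^1$-norm.

\smallskip\noindent{\it Proof of Theorem \ref{growth}: \ }
Fix $i$ and a fundamental cycle of $M_i$ of norm $N=\|M_i\|_\Z$. Its image under
$\nu$ involves at most $N$ orbits of simplices under $G_i$. Let $Y_0\subseteq E$ be
the subcomplex generated by these orbits. The elements $g^{-1}h$, where $\{g,h\}$ is
an edge of $Y_0$, form a finite set not containing $1$. For all large $i'$ the normal
subgroup $G_{i'}$ misses this set. Then no two vertices of a simplex of $Y_0$ are
identified in $Y=G_{i'}\backslash Y_0$, and $Y$ is a finite simplicial cell complex.
The lifted cycle is supported on at most $N[G_i:G_{i'}]$ cells of $Y$, and it
represents the fundamental class of $G_{i'}\backslash E\simeq M_{i'}$. Apply
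Proposition \ref{finite} and divide by $[G:G_{i'}]$. Letting $i'\to\infty$ and then
$i\to\infty$ gives both inequalities.
\endproof

For Theorem \ref{main} there may be no finite covers, and we use a measurable
coloring instead.

\smallskip\noindent{\it Proof of Theorem \ref{main}: \ }
We begin by choosing the cocycles. The manifold $M$ is homotopy equivalent to a
finite complex \cite{West}. Let $P_*$ be the cellular chain complex of the universal
cover of that complex, and fix an equivariant chain homotopy equivalence
$C_*(E)\to P_*$. Let $\HH^k$ be the space of harmonic $\ell^2$-cochains of degree $k$
on $P_*$. It is a closed invariant subspace of a finite sum of copies of $\ell^2(G)$,
and its von Neumann dimension is $b_k^{(2)}(M)$. We pull the elements of $\HH^k$ back
to cocycles on $E$. Restriction to any one orbit of simplices is then a bounded map
to $\ell^2(G)$.

Let $u\wedge w$ denote the average of the Alexander--Whitney product over all orders
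of the vertices of a simplex. This product comes from an equivariant diagonal
approximation on $C_*(E;\C)$. Let $z_0$ be the $G$-invariant cycle on $E$ obtained
from an integral fundamental cycle by applying $\nu$ and summing over $G$. Cap
product with $[M]$ induces an isomorphism from reduced $\ell^2$-cohomology to reduced
$\ell^2$-homology, see \cite[Theorem 1.35(3)]{Lueck}. Hence
\begin{equation}\label{PD}
\mbox{for each nonzero $u\in\HH^k$ there is $w\in\HH^{n-k}$ with }
\langle u\wedge w,z_0\rangle\ne0.
\end{equation}

Now take an $X$-fundamental cycle and apply $\nu$. We obtain a cycle
$\sum_jf_j\otimes\sigma_j$, of no larger norm, in which the $\sigma_j$ are simplices
of $E$ in distinct orbits. For $x\in X$ put
$$z_x=\sum_j\sum_{g\in G}f_j(g^{-1}x)\,g\sigma_j .$$
Then $z_{gx}=gz_x$. For almost every $x$, the chain $z_x$ is a bounded cycle and
$z_x-z_0$ is the boundary of a bounded chain supported on finitely many orbits. The
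cocycle $u\wedge w$ is summable on each orbit, so
\begin{equation}\label{same}
\langle u\wedge w,z_x\rangle=\langle u\wedge w,z_0\rangle .
\end{equation}

Let $Y\subseteq E$ be the invariant subcomplex generated by the $\sigma_j$, and let
$F$ be the finite set of elements $g^{-1}h$ for edges $\{g,h\}$ of $Y$. Replacing $X$
by $X\times[0,1]^G$ and discarding a null set, we may assume that $G$ acts freely. A
Borel graph of bounded degree has a proper Borel coloring with finitely many colors
\cite[Proposition 4.6]{KST}. So there is a Borel map $\gamma:X\to[m]$ with
$\gamma(sx)\ne\gamma(x)$ for all $s\in F$. Then $c_x(g)=\gamma(g^{-1}x)$ is a
coloring of $Y$, and $c_{hx}(hg)=c_x(g)$.

For almost every $x$, the data $(Y,c_x,z_x)$ are in setting (L). When $k+l=n$, the
left-hand side of Lemma \ref{identity} is a constant, and so it is unchanged if the
colors are renumbered. Thus $\langle u\cup w,z_x\rangle$ is the same for all orders
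of the colors, and averaging shows that it equals $\langle u\wedge w,z_x\rangle$. By
(\ref{PD}) and (\ref{same}), Lemma \ref{injective} applies. Use the same complex
values of $p$ for all $x$, and extend functions by zero outside the support of $z_x$.
We get injective bounded operators
$$\Phi_x:\ \HH=\bigoplus_k\HH^k\otimes\Lambda^k\ \longrightarrow\ \ell^2(Y_n),$$
where $Y_n$ is the set of $n$-cells of $Y$. They depend measurably on $x$, and
$\Phi_{gx}=g\Phi_xg^{-1}$.

View $\HH$ as a closed invariant subspace of $\ell^2(G)^r$, with orthogonal
projection $P$, and let $\varepsilon_1,\dots,\varepsilon_r$ be the standard
generators of $\ell^2(G)^r$. Let $U_x$ be the partial isometry in the polar
decomposition of $\Phi_xP$. Then $U_x^*U_x=P$ and $U_{gx}=gU_xg^{-1}$, and the range
of $U_x$ consists of functions supported on $\operatorname{supp}z_x$. Identifying a
cell with its indicator function and using the invariance of $\mu$, we find that
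\begin{eqnarray*}
\sum_k\binom nk b_k^{(2)}(M)&=&\sum_{a=1}^r\|P\varepsilon_a\|^2
\ =\ \sum_{a,j,g}\int_X|\langle U_x\varepsilon_a,g\sigma_j\rangle|^2\,d\mu\\
&=&\sum_{a,j,g}\int_X|\langle U_xg^{-1}\varepsilon_a,\sigma_j\rangle|^2\,d\mu
\ =\ \sum_j\int_X\|U_x^*\sigma_j\|^2\,d\mu\\
&\le&\sum_j\mu\{x: f_j(x)\ne0\}\ \le\ \sum_j\int_X|f_j|\,d\mu .
\end{eqnarray*}
Taking the infimum over all $X$ and all $X$-fundamental cycles proves the theorem.
\endproof

Only Lemma \ref{identity} is left. Its left-hand side is a sum over facets of the
kind that appears in Brion's formula \cite{Brion}, and the cancellation of its poles
along ridges is a familiar argument, see for instance \cite[Section 4]{AH}. In that
paper Adiprasito and Hakavuori relate products in face rings to linking numbers and
cup products, and they also use the moment curve to evaluate such expressions.

\smallskip\noindent{\it Proof of Lemma \ref{identity}: \ }
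Denote the left-hand side by $\Sigma$. In setting (L), the summands lie in a fixed
finite-dimensional space of tensors of rational functions and the sum converges
absolutely there. So linear operations and regrouping may be carried out term by
term, just as in setting (F).

\smallskip\noindent{\bf Step 1:} {\it $\Sigma$ has polynomial entries.}
The entries of $Q\Sigma$ are polynomials. We show that they are divisible by each
$\delta_C$. A cell whose set of colors does not contain $C$ contributes a multiple of
$\delta_C$. Any other $n$-cell $\sigma$ has exactly one face $\rho=(v_1,\dots,v_n)$
with set of colors $C$. List $\rho$ in increasing order and write
$\sigma=(v_0,\rho)$, so that $\xi_0=\delta_C$. Modulo $\delta_C$ we have $y_0=0$.
With base vertex $v_1$ in (\ref{S}), the contribution of $\sigma$ to $Q\Sigma$ is
congruent to
\begin{equation}\label{residue}
z(\sigma)\sum_{I,J}u(v_1,v_I)\,w(v_1,v_J)\cdot
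\frac{Q\,(\xi_1+\dots+\xi_n)^{n-k-l}}{\delta_C\,\xi_1\cdots\xi_n}\;y_I\otimes y_J,
\end{equation}
where $I$ and $J$ range over subsets of $\{2,\dots,n\}$ of sizes $k$ and $l$.

The tensor after the dot has entries in $\Z[p]$. We claim that modulo $\delta_C$ it
does not depend on the color of $v_0$. This can be checked in the fraction field of
the domain $\Z[p]/(\delta_C)$. There the vectors $q_1,\dots,q_n$ have rank $n-1$, and
$(\xi_1,\dots,\xi_n)$ is a linear relation among them with no zero entry. So it is
determined by $\rho$ up to a scalar. Since $y_i=\xi_iq_i$, the tensor is homogeneous
of degree zero in $(\xi_1,\dots,\xi_n)$, and the claim follows. Consequently the sum
of (\ref{residue}) over the cells $\sigma$ containing $\rho$ is a multiple of
$\sum_\sigma z(\sigma)=(\partial z)(\rho)=0$.

Over any field, the $\delta_C$ are irreducible and pairwise nonproportional. Using a
composition series of $A$, we see that each $\delta_C$ is a nonzerodivisor on $A[p]$,
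and on $A[p]/(\delta_{C'})$ for $C'\ne C$. A polynomial divisible by every $\delta_C$
is therefore divisible by $Q$. This completes Step 1.

\smallskip\noindent{\bf Step 2:} {\it $\Sigma$ is a constant multiple of $\Omega_k$
if $k+l=n$, and is zero otherwise.}
Grade $A[p]$ by $\Z^n$, with $p_{a,s}$ in degree $e_s$. Each $\xi_j$ has degree
$(1,\dots,1)$. Hence the coefficient of $e_I\otimes e_J$ in $\Sigma$ is homogeneous
of degree
$$\sum_{s\in I}e_s+\sum_{s\in J}e_s-(1,\dots,1).$$
Being a polynomial, it vanishes unless $I\cup J=[n]$. In that case $k+l=n$, the sets
$I$ and $J$ are complementary, and the coefficient is a constant. Permuting the $n$
coordinates of all the vectors $p_a$ by $\pi$ multiplies every $\xi_j$ by $\sgn\pi$,
and so replaces $\Sigma$ with $(\sgn\pi)\,(\pi\otimes\pi)\Sigma$. As $\Sigma$ is
constant, it is unchanged by this substitution. Thus $\Sigma=\kappa\,\Omega_k$ for
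some $\kappa\in A$.

\smallskip\noindent{\bf Step 3:} {\it $\kappa=\langle u\cup w,z\rangle$.}
The constant $\kappa$ is the coefficient of
$e_{[k]}\otimes e_{[n]\setminus[k]}$ in $\Sigma$. We compute it after the
substitution
$$p_a=(1,t_a,\dots,t_a^{n-1}),\qquad t_a=\eta^{-a},$$
where $\eta$ is a new variable. Every $\delta_C$ becomes a unit in the ring of
Laurent series $\Z((\eta))$. Consider a cell $\sigma$ with colors $a_0<\dots<a_n$. By
the Vandermonde formula, up to a unit that depends only on $\sigma$, the $s$-th
coordinate of $y_j$ is
$$y_{j,s}=\frac{t_{a_j}^{\,s-1}}{\prod_{i\ne j}(t_{a_j}-t_{a_i})}.$$
This is a unit whose pole at $\eta=0$ has order $(s-1-j)a_j-\sum_{i>j}a_i$. Passing
from $j$ to $j+1$ changes the order by $(s-1-j)(a_{j+1}-a_j)$. So for fixed $s$ the
order is largest precisely when $j=s-1$ or $j=s$.

The coefficient of $e_{[k]}\otimes e_{[n]\setminus[k]}$ in
$S_\sigma(u)\otimes S_\sigma(w)/\det(y_1,\dots,y_n)$ does not change if the $s$-th
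coordinates of all the $y_j$ are divided by the same unit. Divide them by $y_{s,s}$,
for each $s$. The resulting vectors have entries in $\Z[[\eta]]$ and still sum to
zero. Therefore, modulo $\eta$,
$$y_j\equiv e_j-e_{j+1}\quad(\mbox{with }e_0=e_{n+1}=0),\qquad
\det(y_1,\dots,y_n)\equiv1.$$
In the first $k$ coordinates, $y_{k+1},\dots,y_n$ vanish modulo $\eta$. Taking $v_0$
as the base vertex, we see that the coefficient of $e_{[k]}$ in $S_\sigma(u)$ is
congruent to $u(v_0,\dots,v_k)$. In the last $n-k$ coordinates, $y_0,\dots,y_{k-1}$
vanish modulo $\eta$. Taking $v_k$ as the base vertex, we see that the coefficient of
$e_{[n]\setminus[k]}$ in $S_\sigma(w)$ is congruent to $w(v_k,\dots,v_n)$. Comparing
constant terms in $\eta$ gives
$$\kappa=\sum_\sigma z(\sigma)\,u(v_0,\dots,v_k)\,w(v_k,\dots,v_n)
=\langle u\cup w,z\rangle .$$
\endproof

\begin{thebibliography}{99}

\bibitem{AH} K.~Adiprasito and J.~Hakavuori, Of links and rings, arXiv:2612.37506.

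\bibitem{Brion} M.~Brion, The structure of the polytope algebra, Tohoku Math. J. 49
(1997), 1--32.

\bibitem{Bucher} M.~Bucher-Karlsson, The simplicial volume of closed manifolds
covered by $\mathbb{H}^2\times\mathbb{H}^2$, J. Topol. 1 (2008), 584--602.

\bibitem{Choi} S.~Choi, Singer vanishing and Gal's conjecture, arXiv:2612.19833.

\bibitem{FLPS} R.~Frigerio, C.~L\"oh, C.~Pagliantini and R.~Sauer, Integral foliated
simplicial volume of aspherical manifolds, Israel J. Math. 216 (2016), 707--751.

\bibitem{Grabe} H.-G.~Gr\"abe, The canonical module of a Stanley--Reisner ring,
J. Algebra 86 (1984), 272--281.

\bibitem{Gr93} M.~Gromov, Asymptotic invariants of infinite groups, in: Geometric
Group Theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge University
Press, 1993.

\bibitem{Gr99} M.~Gromov, {\it Metric Structures for Riemannian and Non-Riemannian
Spaces}, Birkh\"auser, 1999.

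\bibitem{KST} A.~S.~Kechris, S.~Solecki and S.~Todorcevic, Borel chromatic numbers,
Adv. Math. 141 (1999), 1--44.

\bibitem{Loeh} C.~L\"oh, {\it Ergodic Theoretic Methods in Group Homology},
SpringerBriefs in Mathematics, Springer, 2020.

\bibitem{Lueck} W.~L\"uck, {\it $L^2$-Invariants: Theory and Applications to Geometry
and $K$-Theory}, Springer, 2002.

\bibitem{Murai} S.~Murai, Face vectors of simplicial cell decompositions of
manifolds, Israel J. Math. 195 (2013), 187--213.

\bibitem{NS} I.~Novik and E.~Swartz, Socles of Buchsbaum modules, complexes and
posets, Adv. Math. 222 (2009), 2059--2084.

\bibitem{Sauer} R.~Sauer, Volume and homology growth of aspherical manifolds, Geom.
Topol. 20 (2016), 1035--1059.

\bibitem{Sch} P.~Schenzel, On the number of faces of simplicial complexes and the
purity of Frobenius, Math. Z. 178 (1981), 125--142.

\bibitem{Schmidt} M.~Schmidt, {\it $L^2$-Betti Numbers of $\mathcal{R}$-Spaces and
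the Integral Foliated Simplicial Volume}, Ph.D. thesis, Universit\"at M\"unster, 2005.

\bibitem{West} J.~E.~West, Mapping Hilbert cube manifolds to ANR's: a solution of a
conjecture of Borsuk, Ann. of Math. 106 (1977), 1--18.

\end{thebibliography}

\end{document}
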